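\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\KRC}{KRC}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\rKR}{\overline{\KR}}

\title{A simpler proof of split link detection for\\ $\fsl(P)$ link homology in characteristic $P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

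\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Wang's theorem that reduced $\fsl(P)$ link homology over $\Z/P$ detects split links, and we extend the theorem from primes to prime powers. The idea is to place twisted bands inside the balls at the end of a sutured manifold hierarchy. Floer homology then enters only through published dimension formulas and inequalities, with no twisted coefficients and no surgery triangle.
\end{abstract}

\section{Introduction}

The basepoint operators on Khovanov homology \cite{Kho00} record how the components of a link sit with respect to each other. With coefficients in $\F_2$, they detect unlinks by work of Hedden and Ni \cite{HN13}, and splitting spheres by work of Lipshitz and Sarkar \cite{LS22}. Wang \cite{Wan21c} extended the second result to $\fsl(P)$ link homology \cite{KR08,RW20} over $\F_P=\Z/P$ for every prime $P$. The hardest part of his proof adapts the surface decomposition theorem and an integer surgery triangle to sutured Floer homology with twisted coefficients. In this paper we replace that part by an elementary choice of bands.

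For a field $\F$, write $\KR_N(L;\F)$ for the $\fsl(N)$ homology of an oriented link $L$, and $\rKR_N(L,q;\F)$ for the homology reduced at a basepoint $q$. A second basepoint $r$ makes the reduced homology a module over $\F[X]/X^N$, with $X$ acting by the basepoint operator $X_r$.

\begin{thm}\label{thm:main}
Let $\F$ be a field of characteristic $P>0$ and let $N\ge 2$ be a power of $P$. Two basepoints $q,r$ on an oriented link $L\subset S^3$ are separated by an embedded sphere in $S^3\setminus L$ if and only if $X_r$ makes $\rKR_N(L,q;\F)$ a free $\F[X]/X^N$-module.
\end{thm}

\begin{rem}
The case $N=P$, $\F=\F_P$ is \cite[Theorem 1.1]{Wan21c}. There the freeness for split links is quoted from \cite{Wan21b}. We prove it in Lemma~\ref{lem:free}, by an argument that also applies to prime powers.
\end{rem}

As in \cite[Theorem 1.3]{Wan21c}, one implication holds for all $N$ and $\F$.

\begin{thm}\label{thm:freesplit}
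Let $N\ge2$ and let $\F$ be any field. If $X_r$ makes $\rKR_N(L,q;\F)$ a free $\F[X]/X^N$-module, then an embedded sphere in $S^3\setminus L$ separates $q$ from $r$.
\end{thm}

Following Wang, we study how homology grows when a band is twisted. All bands in this paper are orientation-preserving. Given disjoint bands $\bb=(b_1,\dots,b_j)$ on $L$ and $\nn=(n_1,\dots,n_j)\in\Z^j$, let $\bb+\nn$ be the result of adding $n_i$ full twists to each $b_i$, and let $K_{\bb+\nn}$ be the link obtained from $L$ by surgery on these bands. Put $\|\nn\|=1+\max|n_i|$. We call $\bb$ a \emph{chain from $q$ to $r$} if there are distinct components $L_0,\dots,L_j$ of $L$ such that $q\in L_0$, $r\in L_j$, and $b_i$ joins $L_{i-1}$ to $L_i$. For a two-component link, a chain is a single band.

Theorem~\ref{thm:freesplit} comes from comparing two estimates. In each, $q$ and $r$ lie on different components of $L$, and $N\geq 2$ and $\F$ are arbitrary. We write $|L|$ for the number of components.

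\begin{prop}\label{prop:upper}
If $X_r$ makes $\rKR_N(L,q;\F)$ a free $\F[X]/X^N$-module, then every chain $\bb=(b_1,\dots,b_j)$ from $q$ to $r$ satisfies
\[
\dim\KR_N(K_{\bb+\nn};\F)=O(\|\nn\|^{j-1}).
\]
\end{prop}

\begin{prop}\label{prop:lower}
If $L$ is non-split, then some chain $\bb=(b_1,\dots,b_j)$ from $q$ to $r$ satisfies
\[
\dim\KR_N(K_{\bb+\nn};\F)\ge 2^{-|L|}\,|n_1\cdots n_j|\quad\text{for all }\nn\in\Z^j.
\]
\end{prop}

\begin{rem}
Wang proves unbounded growth for \emph{every} band joining the two marked components \cite[Proposition 1.7]{Wan21c}, and this is what his twisted coefficients are for. We do not reprove that statement. Since the upper bound holds for all bands, the detection theorem needs the lower bound for just one choice.
\end{rem}

To prove Proposition~\ref{prop:lower}, we cut the complement of a Seifert surface into balls along Gabai's hierarchy \cite{Gab83}, and only then choose the bands, each inside one of the balls. The bands miss the decomposing surfaces, so the same surfaces cut up the Seifert surface complement of every $K_{\bb+\nn}$. The ball containing $b_i$ becomes a solid torus whose sutured instanton homology has dimension $|n_i|$. This is a variation on the nonvanishing arguments of Juh\'asz \cite{Juh08} and Kronheimer--Mrowka \cite{KM10}. We pass to $\fsl(N)$ homology by theorems of Xie \cite{Xie21} and Rose--Wedrich \cite{RW16}, where Wang uses those of Dowlin \cite{Dow24} and Wedrich \cite{Wed19}. Proposition~\ref{prop:upper} uses only the skein triangles. Its case $j=1$ is Wang's argument, which we include, and the general case follows by a short induction.

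\section{Sutured instanton homology}

This section proves the following theorem about instanton knot homology. Nothing else from it is needed later.

\begin{thm}\label{thm:KHI}
Let $L$ be a non-split oriented link with basepoints $q,r$ on different components. There is a chain $\bb=(b_1,\dots,b_j)$ from $q$ to $r$ such that
\[
\dim_\C\KHI(K_{\bb+\nn})\ge|n_1\cdots n_j|\quad\text{for all }\nn\in\Z^j.
\]
\end{thm}

\subsection{Preliminaries}

We refer to \cite{Gab83,Juh08} for balanced and taut sutured manifolds $(M,\gamma)$. We regard $\gamma$ as a union of oriented curves dividing $\partial M$ into $R_+$ and $R_-$. Seifert surfaces are oriented and have no closed components, but they may be disconnected. For a Seifert surface $\Sigma$, let $S^3(\Sigma)$ be the complement of a thickening of $\Sigma$, with sutures $\partial\Sigma$. For a link $K$, let $S^3(K)$ be the exterior, with two opposite meridional sutures on each boundary torus.

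Kronheimer and Mrowka \cite[section 7]{KM10} assign a finite-dimensional complex vector space $\SHI(M,\gamma)$ to each balanced sutured manifold, and $\KHI(K)$ is by definition $\SHI(S^3(K))$. We use two computations.
\begin{itemize}
\item[(I1)] A ball with one suture has $\SHI\cong\C$, and $\SHI$ of a disjoint union is the tensor product of the groups of the pieces \cite[sections 6 and 7]{KM10}.
\item[(I2)] A solid torus with two sutures, each running $n\geq1$ times in the longitudinal direction, has $\SHI\cong\C^n$ \cite[Proposition 1.4]{Li21}.
\end{itemize}

We also recall a standard source of taut sutured manifolds.

\begin{lem}\label{lem:taut}
Let $L$ be a non-split link with at least two components, and let $\Sigma$ be a Seifert surface for $L$ of maximal Euler characteristic. Then $S^3(\Sigma)$ is connected and taut.
\end{lem}

\begin{proof}
Connectedness follows from $H_2(\Sigma)=0$ by Alexander duality. A sphere in $S^3(\Sigma)$ bounds a ball missing $L$, and this ball misses $\Sigma$ because $\Sigma$ has no closed components. So $S^3(\Sigma)$ is irreducible. By maximality, $\Sigma$ is incompressible. No component of $L$ bounds a disc disjoint from the others, so the Thurston norm of any Seifert surface is $-\chi$. A surface homologous to $R_\pm$ relative to a neighborhood of the sutures can be made into a Seifert surface without increasing its norm: cap off trivial boundary curves, join oppositely oriented ones by annuli, and discard closed components. Hence $R_\pm$ are norm-minimizing.
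\end{proof}

\subsection{Surface decompositions}

Let $S\subset M$ be a properly embedded oriented surface whose boundary is transverse to $\gamma$. The decomposition $(M,\gamma)\overset{S}{\rightsquigarrow}(M',\gamma')$ removes a thin neighborhood $N(S)$, and adds one side of $S$ to $R_+$ and the other to $R_-$. Thus $\gamma'$ consists of $\gamma\cap M'$ together with copies of parts of $\partial S$. Following \cite{Juh08}, we call $S$ \emph{good} if it has no closed components and every component of $\partial S$ meets $\gamma$. Decomposition along a good surface preserves the property of being balanced.

\begin{thm}[{\cite[Proposition 7.11]{KM10}}]\label{thm:KM}
If $(M,\gamma)\rightsquigarrow(M',\gamma')$ is a decomposition of a balanced sutured manifold along a good surface, then $\dim\SHI(M',\gamma')\le\dim\SHI(M,\gamma)$.
\end{thm}

The cited proposition gives a direct summand, under a hypothesis on the closed curves of $S\cap R_\pm$. A good surface has no such curves.

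\begin{thm}[{\cite[Theorem 4.2]{Gab83}, \cite[Lemma 4.5]{Juh08}}]\label{thm:Gabai}
Every connected taut balanced sutured manifold admits a sequence of decompositions along connected good surfaces that ends in a disjoint union of balls, each with one suture.
\end{thm}

In detail, Gabai's theorem gives a sequence ending in a product sutured manifold. Its surfaces are connected, have nonempty boundary, and meet each component of $R_\pm$ in a possibly empty family of parallel, coherently oriented, nonseparating curves or arcs. Juh\'asz's lemma isotopes such a surface to a good one without changing the result of the decomposition. Finally, product discs are good and cut a product into balls.

\subsection{Band surgeries}

Let $b\subset M$ be a band with its ends on $\gamma$. Define $M[b]$ by removing a thickening of $b$ from $M$ and performing band surgery on $\gamma$, so that the new sutures run along the two edges of $b$. If $(M,\gamma)$ is balanced then so is $M[b]$, since $\chi(R_+)$ and $\chi(R_-)$ each drop by one. For instance,
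\[
S^3(\Sigma)[b]=S^3(\Sigma\cup b).
\]
If $b$ is disjoint from $N(S)$ for a good surface $S$, then $S$ is still good in $M[b]$. Moreover it decomposes $M[b]$ into $M'[b]$, because the two operations take place in disjoint regions. The same applies to several disjoint bands.

\begin{proof}[Proof of Theorem~\ref{thm:KHI}]
Choose $\Sigma$ as in Lemma~\ref{lem:taut}, and apply Theorem~\ref{thm:Gabai} to obtain
\[
S^3(\Sigma)=(M_0,\gamma_0)\overset{S_1}{\rightsquigarrow}(M_1,\gamma_1)\overset{S_2}{\rightsquigarrow}\cdots\overset{S_m}{\rightsquigarrow}(M_m,\gamma_m),
\]
where $\gamma_0=L$ and $M_m$ is a union of balls.

We may assume that each $S_i$ crosses the sutures only at points of $L$. Indeed, suppose that every component of $\gamma_{i-1}$ contains an arc of $L$, as is true for $i=1$. An isotopy of $M_{i-1}$ preserving $\gamma_{i-1}$ slides the finitely many points of $\partial S_i\cap\gamma_{i-1}$ into the interiors of these arcs, and we carry the later surfaces along. Since $S_i$ is good, each component of $\gamma_i$ is either a component of $\gamma_{i-1}$ or contains a piece of $\gamma_{i-1}$ ending on $N(S_i)$. In both cases it contains an arc of $L$, so the process continues.

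Say that a component of $L$ \emph{appears on} a component $W$ of $M_i$ if the sutures of $W$ contain an arc of it. Let $G$ be the graph whose vertices are the components of $L$, two being adjacent when they appear on a common ball of $M_m$. We claim that the vertices appearing on any one component $W$ of $M_i$ lie in a single component of $G$. This is clear for $i=m$, and we argue by downward induction. As $S_{i+1}$ is connected, it leaves $W$ in one piece or cuts it in two. Every vertex appearing on $W$ appears on a piece. If there are two pieces, a component of $L$ crossed by $S_{i+1}$ appears on both. This proves the claim, and the case $i=0$ says that $G$ is connected.

Take a shortest path $L_0,\dots,L_j$ in $G$ with $q\in L_0$ and $r\in L_j$. Let $B_i$ be a ball on which both $L_{i-1}$ and $L_i$ appear. The $B_i$ are distinct, since a repetition would shorten the path. The suture of $B_i$ bounds a disc in $B_i$. Let $b_i$ be a thin strip in that disc, joining an arc of $L_{i-1}$ to an arc of $L_i$. Then $\bb$ is a chain from $q$ to $r$, disjoint from all the neighborhoods $N(S_i)$.

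Add the twists $\nn$ within thin neighborhoods of the bands. The Seifert surface $\Sigma\cup(\bb+\nn)$ is good in $S^3(K_{\bb+\nn})$, and decomposing along it gives $M_0[\bb+\nn]$. So we have a sequence of decompositions along good surfaces
\[
S^3(K_{\bb+\nn})\rightsquigarrow M_0[\bb+\nn]\overset{S_1}{\rightsquigarrow}\cdots\overset{S_m}{\rightsquigarrow}M_m[\bb+\nn].
\]
View $B_i$ as $S^3(\Delta)$ for a disc $\Delta$. Then $\Delta\cup b_i$ is a planar annulus, so $B_i[b_i+n_i]$ is the complement of an unknotted annulus with $n_i$ full twists. This is a solid torus with two sutures, each running $|n_i|$ times in the longitudinal direction. The other components of $M_m[\bb+\nn]$ are balls with one suture. If no $n_i$ is zero, (I1) and (I2) give $\dim\SHI(M_m[\bb+\nn])=|n_1\cdots n_j|$, and Theorem~\ref{thm:KM} finishes the proof. If some $n_i$ is zero, there is nothing to prove.
\end{proof}

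\section{$\fsl(N)$ link homology}

In section~\ref{subsec:prelim} we recall the construction and prove four lemmas. In section~\ref{subsec:proofs} we deduce the results of the introduction. We fix $N\geq2$ and a field $\F$, omit $\F$ from the notation, and write $\rk K=\dim\KR_N(K)$.

\subsection{Preliminaries}\label{subsec:prelim}

We use the construction of Robert and Wagner \cite{RW20}; see \cite[section 2]{Wan21b} for an exposition. Each facet $f$ of a foam has a label $a$ and is decorated by a symmetric polynomial $p_f$ in $a$ variables. A coloring $c$ gives $f$ an $a$-element subset $c(f)$ of $\{1,\dots,N\}$, in such a way that along each binding one of the three subsets is the disjoint union of the other two. A closed foam $\Phi$ has the evaluation
\begin{equation}\label{eq:eval}
\langle\Phi\rangle=\sum_c\pm\prod_f p_f(x_{c(f)})\prod_{i<k}(x_i-x_k)^{m_{ik}(c)},
\end{equation}
where the signs and the integers $m_{ik}(c)$ do not depend on the decorations. This sum is a polynomial with integer coefficients in the elementary symmetric functions $e_1,\dots,e_N$ of $x_1,\dots,x_N$. Two foams bounding the same MOY graph are paired by gluing, evaluating, and setting every $x_i=0$. The state space of the graph is the $\F$-span of such foams modulo the kernel of the pairing.

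The complex $\KRC_N(D)$ of a diagram $D$ is the sum of the state spaces of its resolutions, with a differential induced by undecorated foams. Its homology is $\KR_N$. A basepoint $q$ on an edge labeled $1$ gives a chain map $X_q$ with $X_q^N=0$, which multiplies the decoration at $q$ by its variable. The homology of $X_q^{N-1}\KRC_N(D)$ is $\rKR_N$. The following properties are standard.
\begin{itemize}
\item[(K1)] $\KRC_N(D)$ is obtained by tensoring a finite-rank free complex over $\Z$ with $\F$. For an $l$-component link its Euler characteristic is $\pm N^l$, so its homology is nonzero.
\item[(K2)] The state spaces are free over $\F[X_q]/X_q^N$, as one sees by making the MOY direct sum decompositions away from $q$. Filtering by powers of $X_q$ therefore gives $\rk K\le N\dim\rKR_N(K,q)$.
\item[(K3)] The operator $X_r$ on homology depends only on the component containing $r$ (see \cite[Lemma 5.16]{Ras15}). In particular it vanishes on $\rKR_N(K,q)$ if $q$ and $r$ lie on the same component.
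\item[(K4)] For a split union with $q\in L'$, we have $\rKR_N(L'\sqcup L'',q)\cong\rKR_N(L',q)\otimes\KR_N(L'')$, compatibly with basepoint operators \cite[Corollary 2.20]{Wan21b}.
\end{itemize}

Let $b$ be a band on a link $J$. Shrinking $b$ to a single crossing gives diagrams $D_-$ and $D_+$ for the surgeries on $b$ and $b+1$. They differ by a crossing change, and their oriented resolution $D_\ell$ represents $J$. Let $D_s$ be the other resolution, in which the two incoming strands merge into an edge labeled $2$. The cube of resolutions gives exact triangles
\begin{equation}\label{eq:skein}
H_s\to H_\ell\to H_+\to H_s,\qquad H_-\to H_\ell\to H_s\to H_-,
\end{equation}
where $H_*$ is the homology of $D_*$. They hold for both unreduced and reduced homology, and they commute with basepoint operators.

\begin{lem}\label{lem:twist}
Let $J$ be any oriented link.
\begin{enumerate}
\item Adding a full twist to a band on $J$ changes the rank of the surgered link by at most $2\rk J$.
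\item For fixed disjoint bands $\bb=(b_1,\dots,b_j)$ on $J$, the surgery on $\bb+\nn$ has rank $O(\|\nn\|^j)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:skein}, each of $\dim H_\pm$ is within $\dim H_\ell$ of $\dim H_s$, which gives (1). For (2), induct on $j$, the case $j=0$ being trivial. By (1) and the inductive hypothesis, removing the twists from $b_j$ changes the rank by at most $|n_j|\cdot O(\|\nn\|^{j-1})$. The result is obtained from a fixed link by surgery on $j-1$ twisted bands, so it has rank $O(\|\nn\|^{j-1})$.
\end{proof}

The next lemma is \cite[Lemma 3.1]{Wan21c}. We read it off from \eqref{eq:eval}.

\begin{lem}\label{lem:Ds}
If $q$ and $r$ lie on the two incoming strands of $D_s$, then $X_r^{N-1}=0$ on $X_q^{N-1}\KRC_N(D_s)$.
\end{lem}

\begin{proof}
In any coloring, the facets at $q$ and $r$ have colors $i\ne k$. Both $x_i$ and $x_k$ are roots of $T^N-e_1T^{N-1}+\dots\pm e_N$. Subtracting the two equations and dividing by $x_i-x_k$ gives
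\[
h_{N-1}(x_i,x_k)=e_1h_{N-2}(x_i,x_k)-e_2h_{N-3}(x_i,x_k)+\cdots,
\]
where $h_a(x,y)=x^a+x^{a-1}y+\dots+y^a$. Sum over colorings and then set the variables to zero. The $e_a$ vanish, so $h_{N-1}(X_q,X_r)=0$ on $\KRC_N(D_s)$. On the given subcomplex, $X_q=0$.
\end{proof}

\begin{lem}\label{lem:compare}
Every $l$-component link $K$ satisfies $\dim_\C\KHI(K)\le2^{l-1}\rk K$.
\end{lem}

\begin{proof}
By (K1), $\rk K\ge\dim\KR_N(K;\C)$. Over $\C$, the foam construction agrees with that of Khovanov and Rozansky (see \cite[section 1]{Wan21b}). For $N>2$, there is a spectral sequence from $\KR_N(K;\C)$ to the deformed homology in which the relation $X^N=0$ is replaced by $X^2(X-1)^{N-2}=0$ \cite{Wu09}. Rose and Wedrich \cite[Theorem 1.1]{RW16} identify this deformation with
\[
\bigoplus_{J}\KR_2(J;\C)\otimes\KR_{N-2}(K\setminus J;\C),
\]
summed over all sublinks $J\subseteq K$. The summand $J=K$ shows that $\rk K\ge\dim\KR_2(K;\C)=\dim\Kh(K;\C)$, an inequality that also holds for $N=2$.

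Xie \cite[Theorem 1.1]{Xie21} proves that $2\dim\KHI(K)$ is at most the rank of the homology of the Koszul complex of the $l$ basepoint operators on $\Kh(K)$. That complex consists of $2^l$ copies of $\Kh(K)$.
\end{proof}

Our last lemma is the only place where the characteristic matters. For $N=P$ it is due to Wang \cite{Wan21b}, and for $N=2$ to Shumakovitch \cite{Shu14}; see also \cite{QRSW24}. Wang uses the operator $\sum\partial/\partial y_i$ on decorations. We use the translation that it generates, which avoids dividing by factorials.

\begin{lem}\label{lem:free}
If $\F$ has characteristic $P$ and $N$ is a power of $P$, then for any link $L$ and basepoint $r\in L$, the operator $X_r$ makes $\KR_N(L)$ a free $\F[X]/X^N$-module.
\end{lem}

\begin{proof}
Extend scalars to $R=\F[t]/t^N$. Let $\tau$ replace every decoration $p_f(y_1,\dots,y_a)$ by $p_f(y_1+t,\dots,y_a+t)$. This is an automorphism of the $R$-span of the foams with a given boundary. It respects gluing, fixes undecorated foams, and is the identity modulo $t$. The differences $x_i-x_k$ in \eqref{eq:eval} are invariant under translation, so for a closed foam $\Phi$,
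\[
\langle\tau\Phi\rangle(0,\dots,0)=\langle\Phi\rangle(t,\dots,t)=\langle\Phi\rangle(0,\dots,0).
\]
The second equality holds because $e_a(t,\dots,t)=\binom Na t^a$ vanishes in $R$ for $1\le a\le N$. Thus $\tau$ preserves the pairings and descends to a chain map. It induces an $R$-linear map on $\KR_N(L)\otimes R$ with $\tau X_r=(X_r+t)\tau$.

Suppose that $v\in\KR_N(L)$ and $X_rv=0$. Write $\tau v=v_0+v_1t+\dots+v_{N-1}t^{N-1}$, where $v_0=v$. The equation $(X_r+t)\tau v=0$ gives $v_{a-1}=-X_rv_a$ for $1\le a<N$, so $v=(-X_r)^{N-1}v_{N-1}$. Hence $\ker X_r\subseteq\im X_r^{N-1}$, and every Jordan block of $X_r$ has size $N$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We induct on $j$. The base case follows the proof of \cite[Proposition 1.6]{Wan21c}.

Let $j=1$, and let $V=\rKR_N(L,q)$ be free of rank $d$. Suppose that $U\xrightarrow{f}V\xrightarrow{g}W\to U$ is an exact triangle of finite-dimensional $\F[X]/X^N$-modules with $X^aU=0$ and $X^{N-a}W=0$. Then
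\[
\im f\subseteq\ker(X^a|_V)=X^{N-a}V\subseteq\ker g=\im f.
\]
So $f$ has rank $ad$ and $g$ has rank $(N-a)d$, whence $\dim U-\dim W=(2a-N)d$. Now take any band joining the two marked components, and place $q$ and $r$ on the incoming strands. In the reduced triangles \eqref{eq:skein} we have $H_\ell=V$. Also $XH_\pm=0$ by (K3), and $X^{N-1}H_s=0$ by Lemma~\ref{lem:Ds}. Taking $a=N-1$ in the first triangle and $a=1$ in the second gives
\[
\dim H_s-\dim H_+=(N-2)d=\dim H_s-\dim H_-.
\]
Therefore $\dim\rKR_N(K_{b_1+n},q)$ does not depend on $n$, and $\rk K_{b_1+n}$ is bounded by (K2).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.8]
\fill[gray!25] (-1,0) rectangle (-.6,2);
\fill[gray!25] (.6,0) rectangle (1,2);
\draw (-2,0)--(-1,0)--(-1,2);
\draw (-.6,2)--(-.6,0)--(.6,0)--(.6,2);
\draw (1,2)--(1,0)--(2,0);
\node at (-1.4,1.6) {$b_1$};
\node at (1.4,1.6) {$b_2$};
\node at (-2.4,0) {$L_1$};
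\node at (3,1) {$=$};
\begin{scope}[xshift=6cm]
\fill[gray!25] (-.2,0)--(-.2,.8)--(-1,1.3)--(-1,2)--(-.6,2)--(-.6,1.5)--(0,1.15)--(.6,1.5)--(.6,2)--(1,2)--(1,1.3)--(.2,.8)--(.2,0)--cycle;
\draw (-2,0)--(-.2,0)--(-.2,.8)--(-1,1.3)--(-1,2);
\draw (-.6,2)--(-.6,1.5)--(0,1.15)--(.6,1.5)--(.6,2);
\draw (1,2)--(1,1.3)--(.2,.8)--(.2,0)--(2,0);
\node at (-1.4,1.6) {$b_1$};
\node at (1.4,1.6) {$b_2$};
\node at (.55,.4) {$c$};
\node at (2.4,0) {$L_1$};
\end{scope}
\end{tikzpicture}
\caption{Two consecutive bands of a chain, redrawn with a common stem $c$.}
\label{fig:Y}
\end{figure}

Now let $j\ge2$. Only $b_1$ and $b_2$ have ends on $L_1$. Slide these ends together and draw them out on a common stem $c$, as in Figure~\ref{fig:Y}. Let $Y(u,v,w)$ be the surgered link with $u$, $v$, $w$ full twists in $b_1$, $c$, $b_2$ respectively, and with $n_3,\dots,n_j$ full twists in the remaining bands. Thus $K_{\bb+\nn}=Y(n_1,0,n_2)$. Put $n=\|\nn\|$ and suppose that $|u|,|v|,|w|\le n$. Cutting a band, which means undoing the surgery on it, has the following effects.
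\begin{itemize}
\item[(a)] Cutting $c$ fuses $b_1$ and $b_2$ into one band from $L_0$ to $L_2$, with $u+w$ added twists. The result is a surgery on a fixed chain of $j-1$ bands from $q$ to $r$, with at most $2n$ twists in each. By induction its rank is $O(n^{j-2})$.
\item[(b)] Cutting $b_2$ fuses $b_1$ and $c$ into one band, with $u+v$ added twists. If $u+v=0$, the result is obtained from a fixed link by surgery on the twisted bands $b_3,\dots,b_j$. By Lemma~\ref{lem:twist}(2) its rank is $O(n^{j-2})$.
\end{itemize}
Change the twists in three steps:
\[
Y(n_1,0,n_2)\longrightarrow Y(n_1,-n_1,n_2)\longrightarrow Y(n_1,-n_1,0)\longrightarrow Y(n_1,0,0).
\]
The first and third steps twist $c$ at most $n$ times. The second twists $b_2$ at most $n$ times while $u+v=0$. By (a), (b) and Lemma~\ref{lem:twist}(1), each step changes the rank by $O(n^{j-1})$. The last link has only $j-1$ twisted bands, so its rank is $O(n^{j-1})$ by Lemma~\ref{lem:twist}(2).
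\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take the chain of Theorem~\ref{thm:KHI} and apply Lemma~\ref{lem:compare} to $K_{\bb+\nn}$, which has $|L|-j$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freesplit}]
Suppose that $\rKR_N(L,q)$ is free. It is nonzero by (K1) and (K2), so $X_r\ne0$. By (K3), the basepoints lie on different components.

Write $L$ as a split union of non-split links. If no sphere separates $q$ from $r$, both lie on the same one of these, say $L'$. By (K1) and (K4), the module $\rKR_N(L,q)$ is a direct sum of a positive number of copies of $\rKR_N(L',q)$, so $\rKR_N(L',q)$ is free as well. Apply Propositions~\ref{prop:lower} and~\ref{prop:upper} to $L'$ with $\nn=(n,\dots,n)$. They give $n^j=O(n^{j-1})$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Freeness gives a separating sphere by Theorem~\ref{thm:freesplit}. Conversely, a separating sphere expresses $L$ as a split union $L'\sqcup L''$ with $q\in L'$ and $r\in L''$. By (K4), $\rKR_N(L,q)$ is then a direct sum of copies of the module $\KR_N(L'')$, which is free by Lemma~\ref{lem:free}.
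\end{proof}

\begin{thebibliography}{QRSW24}

\bibitem[Dow24]{Dow24}
Nathan Dowlin.
A spectral sequence from Khovanov homology to knot Floer homology.
\emph{J. Amer. Math. Soc.}, 37(4):951--1010, 2024.

\bibitem[Gab83]{Gab83}
David Gabai.
Foliations and the topology of 3-manifolds.
\emph{J. Differential Geom.}, 18(3):445--503, 1983.

\bibitem[HN13]{HN13}
Matthew Hedden and Yi Ni.
Khovanov module and the detection of unlinks.
\emph{Geom. Topol.}, 17(5):3027--3076, 2013.

\bibitem[Juh08]{Juh08}
Andr\'as Juh\'asz.
Floer homology and surface decompositions.
\emph{Geom. Topol.}, 12(1):299--350, 2008.

\bibitem[Kho00]{Kho00}
Mikhail Khovanov.
A categorification of the Jones polynomial.
\emph{Duke Math. J.}, 101(3):359--426, 2000.

\bibitem[KM10]{KM10}
Peter Kronheimer and Tomasz Mrowka.
Knots, sutures, and excision.
\emph{J. Differential Geom.}, 84(2):301--364, 2010.

\bibitem[KR08]{KR08}
Mikhail Khovanov and Lev Rozansky.
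Matrix factorizations and link homology.
\emph{Fund. Math.}, 199(1):1--91, 2008.

\bibitem[Li21]{Li21}
Zhenkun Li.
Knot homologies in monopole and instanton theories via sutures.
\emph{J. Symplectic Geom.}, 19, 2021. arXiv:1901.06679.

\bibitem[LS22]{LS22}
Robert Lipshitz and Sucharit Sarkar.
Khovanov homology also detects split links.
\emph{Amer. J. Math.}, 144, 2022. arXiv:1910.04246.

\bibitem[QRSW24]{QRSW24}
You Qi, Louis-Hadrien Robert, Joshua Sussan, and Emmanuel Wagner.
Remarks on some infinitesimal symmetries of Khovanov--Rozansky homologies in finite characteristic.
arXiv:2412.08401, 2024.

\bibitem[Ras15]{Ras15}
Jacob Rasmussen.
Some differentials on Khovanov--Rozansky homology.
\emph{Geom. Topol.}, 19(6):3031--3104, 2015.

\bibitem[RW16]{RW16}
David E. V. Rose and Paul Wedrich.
Deformations of colored $\fsl_N$ link homologies via foams.
\emph{Geom. Topol.}, 20(6):3431--3517, 2016.

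\bibitem[RW20]{RW20}
Louis-Hadrien Robert and Emmanuel Wagner.
A closed formula for the evaluation of foams.
\emph{Quantum Topol.}, 11(3):411--487, 2020.

\bibitem[Shu14]{Shu14}
Alexander Shumakovitch.
Torsion of Khovanov homology.
\emph{Fund. Math.}, 225:343--364, 2014.

\bibitem[Wan21a]{Wan21b}
Joshua Wang.
On $\fsl(N)$ link homology with mod $N$ coefficients.
arXiv:2111.02287, 2021.

\bibitem[Wan21b]{Wan21c}
Joshua Wang.
Split link detection for $\fsl(P)$ link homology in characteristic $P$.
arXiv:2112.09110, 2021.

\bibitem[Wed19]{Wed19}
Paul Wedrich.
Exponential growth of colored HOMFLY-PT homology.
\emph{Adv. Math.}, 353:471--525, 2019.

\bibitem[Wu09]{Wu09}
Hao Wu.
On the quantum filtration of the Khovanov--Rozansky cohomology.
\emph{Adv. Math.}, 221(1):54--139, 2009.

\bibitem[Xie21]{Xie21}
Yi Xie.
Earrings, sutures, and pointed links.
\emph{Int. Math. Res. Not. IMRN}, 2021. arXiv:1809.09254.

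\end{thebibliography}

\end{document}
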